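\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Tc}{\mathcal T}
\newcommand{\sw}{\mathsf w}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[Entropy noise sensitivity and a phase transition]{Entropy noise sensitivity and a phase transition for random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

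\begin{abstract}
We show that an aperiodic finitely supported random walk on an infinite group without homomorphisms onto $\Z$ is entropy noise sensitive if and only if it is Liouville. This proves a conjecture of Benjamini and Brieussel for all such walks. We also show that a non-Liouville walk need not be noise stable: on certain arithmetic lattices in products of two trees, the lazy simple random walk has a phase transition in the noise parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be an infinite group with identity $o$. Throughout, $\mu$ is a probability measure whose support $S$ is finite and generates $\G$ as a semigroup. We write $w_n=x_1\cdots x_n$ for the $\mu$-random walk and $\mu_n$ for its law. Given $\rho\in[0,1]$, redraw each increment from $\mu$ with probability $\rho$, independently, and call the new product $w_n^\rho$. The pair $(w_n,w_n^\rho)$ is the random walk on $\G\times\G$ with step distribution
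\[
\pi^\rho:=\rho\,\mu\times\mu+(1-\rho)\mu_{\rm diag},
\]
where $\mu_{\rm diag}$ is the image of $\mu$ on the diagonal. The problem is to decide how much $w_n^\rho$ remembers about $w_n$.

\begin{definition}
The $\mu$-random walk is called
\begin{itemize}
\item \emph{$\ell^1$-noise sensitive} if $\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\to0$ for all $0<\rho<1$,
\item \emph{entropy noise sensitive} if $H(w_n^\rho\mid w_n)/H(w_n)\to1$ for all $0<\rho<1$,
\item \emph{noise stable} if $\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\to1$ for all $0<\rho<1$.
\end{itemize}
\end{definition}

The first two notions are due to Benjamini and Brieussel \cite{BB}. They proved that each of them forces the \emph{Liouville property}, i.e., that all bounded $\mu$-harmonic functions are constant. They conjectured that entropy noise sensitivity is equivalent to the Liouville property \cite[Conjecture 1.7]{BB}, and verified this for abelian groups and for one walk on the lamplighter group over $\Z$. For virtually abelian groups, $\ell^1$-noise sensitivity is characterized in \cite{BrT}.

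On the non-Liouville side, Tanaka \cite{Tan} proved that on a non-elementary word hyperbolic group the total variation distance tends to $1$ for all $\rho$ below some $\rho_\ast>0$. He asked for the value of $\rho_\ast$ and suggested that often $\rho_\ast=1$, which is noise stability. B\'enard and Tanaka \cite{BeT} confirmed this for symmetric walks on those hyperbolic groups which surject onto $\Z$.

We prove one theorem on each side. Let $r:=\gcd\{n\ge1:\mu_n(o)>0\}$ be the period, and let $\G_\mu:=\bigcup_{n\ge1}S^{rn}$. This is a subgroup of index $r$, and $\G_\mu=\G$ for an aperiodic walk.

\begin{theorem}\label{Thm:1}
Suppose that $\G_\mu$ has no homomorphism onto $\Z$. Then the $\mu$-random walk is entropy noise sensitive if and only if it is Liouville. In that case, for all $0<\rho<1$,
\[
I\big(w_n;(w_1^\rho,\dots,w_n^\rho)\big)=o\big(H(w_n)\big)\quad\text{as $n\to\infty$},
\]
where $I$ denotes the mutual information.
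\end{theorem}

No symmetry of $\mu$ and no bound on the growth of $H(w_n)$ is assumed. The theorem settles the conjecture for every $\mu$ as above on every finitely generated infinite torsion group or simple group. It makes no assertion when $\G_\mu$ surjects onto $\Z$. Since that case is incompatible with $\ell^1$-noise sensitivity, we obtain the following for all groups. It was predicted in \cite[Section 3.1]{BB} and proved there under a homogeneity assumption on the entropy.

\begin{corollary}\label{Cor:1}
Every $\ell^1$-noise sensitive random walk is entropy noise sensitive.
\end{corollary}

For any non-Liouville walk, the total variation distance tends to $1$ when $\rho$ is small (Lemma \ref{Lem:gap}). Thus Tanaka's threshold $\rho_\ast$ makes sense for all such walks. Our second theorem gives what appear to be the first examples with $0<\rho_\ast<1$.

Let $\Tc_1$ and $\Tc_2$ be $(q+1)$-regular trees with $q\ge2$ and base vertices $o_1,o_2$. Let $\G<{\rm Aut}(\Tc_1)\times{\rm Aut}(\Tc_2)$ act simply transitively on the vertices of $\Tc_1\times\Tc_2$. For $\{a,b\}=\{1,2\}$, let $S_a$ be the set of $q+1$ elements which move $o_a$ to a neighbor and fix $o_b$. Then $\Tc_1\times\Tc_2$ is the Cayley graph for the symmetric set $S_1\cup S_2$, and $S_b$ permutes each sphere about $o_a$ in $\Tc_a$. We say that $\G$ is \emph{expanding} if there is $\theta<1$ such that, for both choices of $(a,b)$ and on every such sphere, the average over $S_b$ has norm at most $\theta$ on functions of mean zero in $\ell^2$.

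For every odd prime power $q$, the quaternionic lattices of \cite{RSV} provide expanding groups. Indeed, the graphs on the spheres are connected non-bipartite Ramanujan graphs \cite[Theorem 2 and Section 6]{BGV}, so one can take $\theta=2\sqrt q/(q+1)$. The example with $q=3$ in \cite{BGV} is
\[
\langle a,b,x,y\mid ax=x^{-1}b^{-1},\ ay=xa^{-1},\ by=y^{-1}a,\ bx^{-1}=yb^{-1}\rangle .
\]

\begin{theorem}\label{Thm:2}
Let $\G$ be expanding and let $\mu$ be uniform on $S_1\cup S_2\cup\{o\}$. There exist $0<\rho_0\le\rho_1<1$ and $c>0$ such that the following hold.
\begin{enumerate}
\item If $0\le\rho<\rho_0$, then $h(\pi^\rho)<2h(\mu)$ and $\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\to1$.
\item If $\rho_1\le\rho\le1$, then $h(\pi^\rho)=2h(\mu)$ and
\[
\limsup_{n\to\infty}\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\le1-c .
\]
Moreover, the harmonic measure $\nu_{\pi^\rho}$ on $(\partial\Tc_1\times\partial\Tc_2)^2$ has an $L^2$-density with respect to $\nu_\mu\times\nu_\mu$.
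\end{enumerate}
\end{theorem}

Here $h$ is the asymptotic entropy, and the harmonic measure is the law of the limit point of the walk. In particular, $\rho\mapsto h(\pi^\rho)$ is neither strictly increasing nor analytic on $(0,1)$.

For odd $q$, the product of two free groups of rank $(q+1)/2$ has the same Cayley graph $\Tc_1\times\Tc_2$. Its lazy simple random walk is noise stable, as one sees by projecting to a factor and applying \cite[Theorem 1.1]{BeT}. Hence two random walks can be the same Markov chain while only one of them is noise stable.

To prove Theorem \ref{Thm:1}, we write $w_n=UxW$, where $x$ is one increment, and condition alternately on $(U,xW)$ and on $(Ux,W)$. The Liouville property turns this alternation into a Markov chain which does not involve $U$. Any information about $x$ that survives many steps of this chain produces a homomorphism to $\R$. The use of entropy increments to control translations, and the construction of homomorphisms and cocycles from normalized convolution powers, follow ideas in \cite{EK,BDKY,Oza}.

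Theorem \ref{Thm:2} is suggested by an analogy. Given its endpoint, the walk stays near a flat $\Z^2$ whose edges are labelled by generators, and its route through that flat remains random. Comparing two endpoints leads to a sum over directed paths in $\Z^{1+3}$, and directed polymers in this dimension have a weak disorder phase \cite{IS,Bol}. However, the labels of a flat are determined by those on two lines (cf.\ \cite{Moz}), so results on independent environments do not apply. We prove a second moment estimate directly, using shift operators on the boundary of the kind studied in \cite{RS}. We do not know whether the two regimes in Theorem \ref{Thm:2} are separated by a single critical value.

Section \ref{Sec:pre} collects facts on entropy and on products of trees. Section \ref{Sec:info} contains the main estimate for Theorem \ref{Thm:1}, and Section \ref{Sec:moment} the one for Theorem \ref{Thm:2}; these two sections are independent. The proofs are completed in Section \ref{Sec:proofs}.

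\subsection*{Notations}
We write $\Z_+=\{0,1,\dots\}$ and $\lambda_n$ for the $n$-fold convolution of a measure $\lambda$. The letters $C,c$ denote positive constants which may change from line to line. Vectors are compared coordinatewise, $e_1,e_2$ is the standard basis of $\Z^2$, and $\one:=e_1+e_2$.

\section{Preliminary}\label{Sec:pre}

\subsection{Entropy of random walks}

Let $H_n:=H(\mu_n)$. This sequence is subadditive and increases to infinity, and $h(\mu):=\lim H_n/n=\inf H_n/n$. We use two classical results \cite{KV,Der}. The walk is Liouville if and only if $h(\mu)=0$, which is impossible on a non-amenable group. Furthermore $-\frac1n\log\mu_n(w_n)\to h(\mu)$ almost surely (the Shannon theorem).

\begin{lemma}\label{Lem:gap}
If $h(\pi^\rho)<2h(\mu)$, then $\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\to1$. If $h(\mu)>0$, then $h(\pi^\rho)<2h(\mu)$ for all small enough $\rho$.
\end{lemma}

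\begin{proof}
Choose $h(\pi^\rho)<\alpha<2h(\mu)$. The set where $\pi_n^\rho\ge e^{-\alpha n}$ has at most $e^{\alpha n}$ elements. By the Shannon theorem, its mass tends to $1$ under $\pi_n^\rho$ and to $0$ under $\mu_n\times\mu_n$. For the second claim, fix $m$ with $H_m/m<2h(\mu)$. Then $h(\pi^\rho)\le H(\pi^\rho_m)/m\to H_m/m$ as $\rho\to0$.
\end{proof}

Suppose that $\lambda=\alpha\delta_o+(1-\alpha)\lambda'$ for probability measures $\lambda,\lambda'$ on a group and $0<\alpha<1$. Then $\lambda_k=\sum_jb_k(j)\lambda'_j$, where $b_k$ is the binomial law with parameters $k$ and $1-\alpha$. We have $\|b_{k+1}-b_k\|_\TV\le C/\sqrt k$, and $b_{k+l}(j)\le2^lb_k(j)$ for $j\le(1-\alpha/2)k$. Hence
\begin{gather}
\|\lambda_{k+l}-\lambda_k\|_\TV\le Cl/\sqrt k,\label{Eq:lazy1}\\
\textstyle\int f\,d\lambda_{k+l}\le2^l\int f\,d\lambda_k+C_le^{-ck}\quad\text{for $0\le f\le1$},\label{Eq:lazy2}
\end{gather}
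with constants that do not depend on $\lambda'$.

\subsection{Lattices in products of trees}\label{Sec:trees}

In this subsection $\G$ and $\mu$ are as in Theorem \ref{Thm:2}. We identify $x\in\G$ with the vertex $(xo_1,xo_2)$ and put
\[
\ell(x):=\big(d(o_1,xo_1),d(o_2,xo_2)\big),\qquad \omega(x):=1/\#\{y\in\G:\ell(y)=\ell(x)\}.
\]
If $\ell(x)=N$, then $1/4\le q^{N_1+N_2}\omega(x)\le1$.

\begin{lemma}\label{Lem:local}
For all large $n$ there is a set $G_n\subset\G$ such that $\mu_n(G_n)\ge7/8$ and $\mu_n\ge c\,\omega/n$ on $G_n$.
\end{lemma}

\begin{proof}
By symmetry of the trees, $\mu_n(x)=\omega(x)\Pb(\ell(w_n)=\ell(x))$. Let $Z_n$ be the walk on $\Z^2$ whose steps $e_a$, $-e_a$, $0$ have probabilities proportional to $q$, $1$, $1$. The process $\ell(w_n)$ is obtained from $Z_n$ by reversing the steps which would leave $\Z_+^2$, and almost surely there are finitely many of these. Thus $G_n:=\{x:|\ell(x)-\Eb Z_n|\le K\sqrt n\}$ has mass at least $7/8$ for large $K$. For $N\in\ell(G_n)$, the ballot theorem in each coordinate and the local central limit theorem give
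\[
\Pb(\ell(w_n)=N)\ge\Pb(Z_n=N,\ Z_j\in\Z_+^2\text{ for }j\le n)\ge\frac{N_1N_2}{n^2}\,\Pb(Z_n=N)\ge\frac cn .\qedhere
\]
\end{proof}

Let $B:=\partial\Tc_1\times\partial\Tc_2$, and let $\nu$ be the product of the uniform measures seen from $o_1$ and $o_2$. By symmetry, $\nu=\nu_\mu$. For $\xi=(\xi_1,\xi_2)\in B$ and $N\in\Z_+^2$, let $\xi[N]\in\G$ be the vertex whose $a$-th coordinate is at distance $N_a$ from $o_a$ on the ray to $\xi_a$. For $s\in S_a$, the derivative $ds\nu/d\nu(\xi)$ equals $q$ if $\xi[e_a]=s$ and $1/q$ otherwise. It follows that the operators
\[
T_af(\xi):=f\big(\xi[e_a]^{-1}\xi\big),\qquad T_a^\ast f(\xi):=\frac1q\sum_{s\in S_a\setminus\{\xi[e_a]\}}f(s^{-1}\xi)
\]
are adjoint to each other on $L^2(B,\nu)$. In terms of the function $(x,\xi)\mapsto f(x^{-1}\xi)$, the operator $T_a$ moves the $a$-th coordinate of $x$ one step toward $\xi_a$, and $T_a^\ast$ averages over the $q$ steps away from $\xi_a$. Therefore
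\begin{equation}\label{Eq:commute}
T_a^\ast T_a=1,\qquad T_aT_b=T_bT_a,\qquad T_a^\ast T_b=T_bT_a^\ast\quad\text{for $a\ne b$}.
\end{equation}
We put $T^N:=T_1^{N_1}T_2^{N_2}$ and
\[
\Pi_a:=1-T_aT_a^\ast,\qquad P_a:=\frac{qT_a+T_a^\ast}{q+1},\qquad\nabla_a:=1-P_a .
\]
Thus $\Pi_a$ is the orthogonal projection onto $\ker T_a^\ast$.

Let $\Fc_N$ be the space of functions of $\xi[N]$, which increases with $N$, and let $M_\psi$ be the multiplication by $\psi$. The definitions give
\begin{equation}\label{Eq:rules}
\begin{gathered}
T_aM_\psi=M_{T_a\psi}T_a,\qquad T_a^\ast M_\psi T_a=M_{T_a^\ast\psi},\\
T_a\Fc_N\subset\Fc_{N+e_a},\qquad T_a^\ast\Fc_{N+e_a}\subset\Fc_N\quad\text{if $N_a\ge1$}.
\end{gathered}
\end{equation}
For $s\in S_a$, let $M_s$ be the multiplication by the indicator of $\{\xi[e_a]=s\}$.

To keep track of lengths, we also use $L^2(B\times\Z^2)$, with counting measure on $\Z^2$. There we put $T_af(\xi,N):=f(\xi[e_a]^{-1}\xi,N-e_a)$. This is the previous operator tensored with a unitary shift, so the operator identities above remain true. Let $\beta(x,\xi)\in\Z^2$ be the Busemann cocycle, with coordinates $\beta_a(x,\xi):=\lim_{z\to\xi_a}(d(o_a,z)-d(xo_a,z))$. The group acts on densities by
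\[
L_xf(\xi,N):=q^{\beta_1(x,\xi)+\beta_2(x,\xi)}f\big(x^{-1}\xi,N-\beta(x,\xi)\big),
\]
and $L_xL_y=L_{xy}$. For $s\in S_a$, separating the cases $\xi[e_a]=s$ and $\xi[e_a]\ne s$ gives
\begin{equation}\label{Eq:L}
L_s=qM_sT_a+T_a^\ast M_{s^{-1}},\qquad \bar L:=\sum_{s\in S}\mu(s)L_s=\frac{1+(q+1)(P_1+P_2)}{2q+3}.
\end{equation}

A \emph{word} $\sw$ is a finite product of the letters $T_a$, $T_a^\ast$, $M_s$, and $|\sw|$ is its length. Every word is a contraction. Let $\Ac$ be the algebra of sums $\sum c_\sw\sw$ such that $\sum|c_\sw|e^{\gamma|\sw|}<\infty$ for some $\gamma>0$.

\begin{lemma}\label{Lem:decomp}
For $s\in S$, the operator $L_s-\bar L$ is a finite sum of terms $\Pi_aA$ and $\nabla_aA$ with $A\in\Ac$. In the terms $\nabla_aA$, we have $A=\sum_{i\ge0}c_iT_a^{\ast i}M_\psi$ with $\psi\in\Fc_\one$ and exponentially decaying $c_i$.
\end{lemma}

\begin{proof}
Both $1-\bar L$ and $P_a-\bar L$ are linear combinations of $\nabla_1$ and $\nabla_2$. So it suffices to treat $L_s-P_a$ for $s\in S_a$. With $m_s:=M_s-1/(q+1)$, we have $L_s-P_a=qm_sT_a+T_a^\ast m_{s^{-1}}$. Since $qT_a^\ast M_sT_a=1-M_{s^{-1}}$, we get
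\[
T_a^\ast(L_s-P_a)=(T_a^{\ast2}-1)m_{s^{-1}},\qquad T_a^\ast\nabla_a=\frac{(T_a^\ast-1)(q-T_a^\ast)}{q+1}.
\]
Put $A:=(q+1)(q-T_a^\ast)^{-1}(1+T_a^\ast)m_{s^{-1}}$. Then $A':=L_s-P_a-\nabla_aA\in\Ac$ satisfies $T_a^\ast A'=0$, that is, $A'=\Pi_aA'$.
\end{proof}

\section{The information on a single increment}\label{Sec:info}

In this section we assume that $o\in S$ and that $\G$ has no homomorphism onto $\Z$. Since $\G$ is finitely generated, every homomorphism $\G\to\R$ is then zero. Let $x$ and $W$ be independent with laws $\mu$ and $\mu_k$, and put
\[
\Delta_k:=I(x;xW)=H_{k+1}-H_k,\qquad d_k:=\Delta_k+k^{-2}.
\]
For every $\G$-valued $U$ independent of $(x,W)$, data processing gives $I(x;UxW)\le\Delta_k$. We show that a small factor is gained as soon as $U$ alone nearly hides $x$.

\begin{proposition}\label{Prop:info}
For every $\e>0$ there exist $\eta>0$ and $k_0$ with the following property. If $k\ge k_0$, and if $U$ is independent of $(x,W)$ and satisfies $I(x;Ux)\le\eta$, then
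\[
I(x;UxW)\le\e\,d_k .
\]
\end{proposition}

For a random variable $Z$, let
\[
J(Z):=\Eb\sum_{s\in S}\frac{(\Pb(x=s\mid Z)-\mu(s))^2}{\mu(s)} .
\]
The inequality $\log u\le u-1$ and the Pinsker inequality yield
\begin{equation}\label{Eq:chi}
I(x;Z)\le J(Z)\le C\,I(x;Z).
\end{equation}

Fix $s_0\in S$ and put $\chi:=1_{\{s_0\}}-\mu(s_0)$. We work in $\ell^2(\mu_{k+1})$, whose norm is $\|f\|^2=\Eb f(xW)^2$. Define a function $\varphi_k$ and an operator $K=K_k$ by
\[
\varphi_k(xW):=\Eb[\chi(x)\mid xW],\qquad Kf(xW):=\Eb\big[\Eb[f(xW)\mid W]\,\big|\,xW\big].
\]
The operator $K$ is a self-adjoint Markov operator with spectrum in $[0,1]$. We have $|\varphi_k|\le1$, and $\|\varphi_k\|^2\le Cd_k$ by \eqref{Eq:chi}.

\begin{lemma}\label{Lem:hom}
We have $\|K^m\varphi_k\|^2/d_k\to0$ as $\min\{m,k\}\to\infty$.
\end{lemma}

\begin{proof}
Suppose that the ratio is bounded away from $0$ along a sequence of pairs with $m,k\to\infty$. All limits below are taken along this sequence. Let $\Phi:=K^{2m}\varphi_k$, extended by $0$ outside the support of $\mu_{k+1}$. Then $|\Phi|\le1$ and $\|\Phi\|^2\le Cd_k$. By the spectral theorem,
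\begin{equation}\label{Eq:dirichlet}
\frac12\sum_{s,s'\in S}\mu(s)\mu(s')\,\Eb\big(\Phi(sW)-\Phi(s'W)\big)^2=\langle(1-K)\Phi,\Phi\rangle\le\frac{\|\varphi_k\|^2}{4m}=o(d_k).
\end{equation}

Call a uniformly bounded sequence of functions $f$ on $\G$ \emph{negligible} if $\Eb f(W)^2=o(d_k)$. For $g\in S^l$ we have $\Eb f(gW)^2\le\mu_l(g)^{-1}\int f^2d\mu_{k+l}$. Since $d_k\ge k^{-2}$, \eqref{Eq:lazy2} shows that if $f$ is negligible, then so is $f(g\,\cdot)$ for every fixed $g\in\G$. In particular $\|f\|^2=o(d_k)$ for such $f$.

By \eqref{Eq:dirichlet} with $s'=o$, the difference $\Phi(s\,\cdot)-\Phi$ is negligible for $s\in S$. Writing
\[
\Phi(sgz)-\Phi(z)=\big(\Phi(sgz)-\Phi(gz)\big)+\big(\Phi(gz)-\Phi(z)\big),
\]
we see by induction that $\Phi(g\,\cdot)-\Phi$ is negligible for every $g\in\G$.

Next, for any $f$ and any $s\in S$, the Cauchy--Schwarz inequality and \eqref{Eq:chi} give
\begin{equation}\label{Eq:CS}
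|\Eb f(sW)-\Eb f(W)|=\Big|\Eb\Big[f(xW)\Big(\frac{\Pb(x=s\mid xW)}{\mu(s)}-\frac{\Pb(x=o\mid xW)}{\mu(o)}\Big)\Big]\Big|\le C\|f\|\sqrt{d_k}.
\end{equation}
Define
\[
\tau(g):=\frac{\Eb\Phi(gW)-\Eb\Phi(W)}{d_k}.
\]
Applying \eqref{Eq:CS} to $\Phi$ shows that $\tau(s)$ is bounded for $s\in S$. Applying it to $\Phi(g\,\cdot)-\Phi$ shows that
\[
\tau(gs)-\tau(g)-\tau(s)\to0\quad\text{for all $g\in\G$ and $s\in S$}.
\]
As $S$ generates $\G$ as a semigroup, along a subsequence $\tau$ converges pointwise to a homomorphism $\G\to\R$. This homomorphism is zero. On the other hand, since $\Eb\chi(x)=0$,
\[
\frac{\|K^m\varphi_k\|^2}{d_k}=\frac{\langle\Phi,\varphi_k\rangle}{d_k}=\frac{\Eb[\Phi(xW)\chi(x)]}{d_k}=\sum_{s\in S}\mu(s)\chi(s)\tau(s).
\]
The right-hand side tends to $0$ along the subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:info}]
Let $X:=UxW$. It is a function of $(Ux,W)$, and also of $(U,xW)$. For $f\in\ell^2(\mu_{k+1})$, independence gives
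\[
\Eb[f(xW)\mid Ux,W]-\Eb[f(xW)\mid W]=\sum_{s\in S}\big(\Pb(x=s\mid Ux)-\mu(s)\big)f(sW).
\]
Apply the Cauchy--Schwarz inequality to the sum, and use the independence of $Ux$ and $W$. This bounds the second moment of the right-hand side by $J(Ux)\|f\|^2\le C\eta\|f\|^2$. Moreover,
\[
\Eb\big[\Eb[f(xW)\mid W]\,\big|\,U,xW\big]=Kf(xW).
\]
Conditioning both identities on $X$, we obtain
\[
\big\|\Eb[f(xW)\mid X]-\Eb[Kf(xW)\mid X]\big\|_{L^2(\Pb)}\le C\sqrt\eta\,\|f\|.
\]
We have $\Eb[\chi(x)\mid U,xW]=\varphi_k(xW)$, and so $\Eb[\chi(x)\mid X]=\Eb[\varphi_k(xW)\mid X]$. Using the last inequality for $f=\varphi_k,K\varphi_k,\dots,K^{m-1}\varphi_k$, we get
\[
\big\|\Pb(x=s_0\mid X)-\mu(s_0)\big\|_{L^2(\Pb)}\le\|K^m\varphi_k\|+Cm\sqrt{\eta\,d_k}.
\]
Choose first $m$ and $k_0$ by Lemma \ref{Lem:hom}, and then $\eta$. The right-hand side becomes an arbitrarily small multiple of $\sqrt{d_k}$ for all $k\ge k_0$ and all $s_0\in S$. The claim follows from \eqref{Eq:chi}.
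\end{proof}

\section{A second moment estimate on products of trees}\label{Sec:moment}

We return to the setting of Section \ref{Sec:trees} and write $p:=1-\rho$.

\begin{theorem}\label{Thm:moment}
There exist $0<p_1<1$ and $C$ such that for all $0\le p\le p_1$ and $n\ge2$,
\begin{equation}\label{Eq:moment}
\sum_{x,y\in\G}\frac1{\omega(x)\omega(y)}\Big(\sum_{j=n}^{2n}\pi^\rho_j(x,y)\Big)^2\le\frac C{\sqrt n}.
\end{equation}
Moreover, for $1/2\le t<1$, the measure $(1-t)\sum_{j\ge0}t^j\pi_j^\rho\ast(\nu\times\nu)$ has a density of norm at most $2$ in $L^2(\nu\times\nu)$.
\end{theorem}

We work on $L^2(B\times\Z^2)\otimes L^2(B\times\Z^2)$. The operators $T_a,\Pi_a,P_a,\nabla_a$ carry the indices $1,2$ on the first factor and $3,4$ on the second, and \eqref{Eq:commute} holds for all four indices. We write
\[
Q:=\sum_{s,s'}\pi^\rho(s,s')L_s\otimes L_{s'}=P+pD,\qquad P:=\bar L\otimes\bar L,\qquad D:=\sum_s\mu(s)(L_s-\bar L)\otimes(L_s-\bar L).
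\]
Both $P$ and $Q$ preserve positivity, and $P$ is a contraction. Let $f_0$ be the indicator of the set where both $\Z^2$-coordinates vanish, and let $f_j:=Q^jf_0\ge0$. We call $g$ \emph{admissible} if
\[
g=\sum_{j=0}^nt^jf_j\quad\text{or}\quad g=\sum_{j=0}^n(j+1)t^jf_j
\]
for some $n\ge0$ and $1/2\le t<1$. All constants in this section are independent of $n$, $t$ and $p$.

\subsection{Contraction along words}

The \emph{displacement} of a word is the sum of $e_a$ for each letter $T_a$ and $-e_a$ for each letter $T_a^\ast$. A word is \emph{ascending} if the displacement of every prefix, including the empty one, is at most that of the whole word. The next lemma is the only place where expansion is used.

\begin{lemma}\label{Lem:word}
Let $\{a,b\}=\{1,2\}$ and $\theta_1:=(3+\theta)/4$. Let $\sw=\sw_1T_b^2\sw_2T_b^2\cdots\sw_kT_b^2$, where the $\sw_i$ are ascending, possibly empty, and $\sw_1$ has positive $a$-displacement. If $n$ is at least the $b$-displacement of $\sw$, then
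\[
\|T_b^{\ast n}\Pi_a\sw\|\le(q+1)\theta_1^k .
\]
\end{lemma}

\begin{proof}
The $\Z^2$-coordinate contributes only a unitary factor, so we work on $L^2(B)$. Let $\mathcal E$ be the space of functions of $(\xi_a,\xi[e_b])$ with mean zero. We first show that
\begin{equation}\label{Eq:mixing}
\|T_b^{\ast2}f\|\le\theta_1\|f\|\quad\text{for $f\in\mathcal E$}.
\end{equation}
Regard $f$ as a family $(f_s)_{s\in S_b}$ of functions of $\xi_a$. Let $E$ be the projection which averages over $s$, and let $V$ be the unitary operator $(Vf)_s(\xi_a):=f_{s^{-1}}(s^{-1}\xi_a)$. On $\mathcal E$ we have $T_b^\ast=JV$ with $J:=E-q^{-1}(1-E)$, and $\|EVE\|\le\theta$ because $\G$ is expanding. Since $|J|=q^{-1}+(1-q^{-1})E$,
\[
\|JVJV\|=\big\||J|V|J|\big\|\le1-(1-q^{-1})^2(1-\theta)\le\theta_1 .
\]

Second, an ascending word with displacement $N$ equals $M_\psi T^N$ for some $\psi\in\Fc_{N+\one}$ with $|\psi|\le1$. This follows from \eqref{Eq:rules} by adding letters on the left one at a time. Indeed, every suffix is ascending and so has displacement in $\Z_+^2$. Hence a letter $T_a^\ast$ is only ever added to a suffix with positive $a$-displacement.

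Now let $(l_i,n_i)$ be the $a$- and $b$-displacements of $\sw_1T_b^2\cdots\sw_iT_b^2$, and note that $l_i\ge1$. We claim that
\[
T_b^{\ast n_i}\Pi_a\sw_1T_b^2\cdots\sw_iT_b^2=M_{\psi_i}T_a^{l_i},\qquad\psi_i\in\Fc_{l_ie_a+\one},\quad T_a^\ast\psi_i=0,\quad\|\psi_i\|\le\theta_1^i .
\]
Write $\sw_i=M_\psi T^N$. Put $\psi':=\Pi_a\psi$ if $i=1$, and $\psi':=\psi_{i-1}\cdot T_a^{l_{i-1}}\psi$ if $i>1$. By \eqref{Eq:rules} and induction, $\psi'\in\Fc_{l_ie_a+N_be_b+\one}$, $T_a^\ast\psi'=0$ and $\|\psi'\|\le\theta_1^{i-1}$, and the operator identity holds with $\psi_i:=T_b^{\ast(N_b+2)}\psi'$. The function $T_b^{\ast N_b}\psi'$ lies in $\Fc_{l_ie_a+\one}$. It is annihilated by $T_a^\ast$, so it has mean zero and belongs to $\mathcal E$. Thus \eqref{Eq:mixing} proves the claim.

Finally, $\|M_{\psi_k}T_a^{l_k}\|^2=\|T_a^{\ast l_k}(\psi_k^2)\|_\infty$. The function on the right is non-negative, belongs to $\Fc_\one$ and has integral $\|\psi_k\|^2$. It is therefore at most $(q+1)^2\|\psi_k\|^2$.
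\end{proof}

\begin{lemma}\label{Lem:decay}
There exists $0<p_0<1$ with the following property. For every $A\in\Ac$ there are $C,c>0$ such that for $p\le p_0$, $\{a,b\}=\{1,2\}$, all admissible $g$ and all $m\ge0$,
\[
\|T_b^{\ast m}\Pi_a(A\otimes1)g\|\le Ce^{-cm}\|g\|.
\]
The same holds on the second factor.
\end{lemma}

\begin{proof}
The left-hand side is non-increasing in $m$, and long words have exponentially small total weight in $A$. So it suffices to find $0<\kappa<1$ such that
\begin{equation}\label{Eq:decay}
\|T_b^{\ast6m}\Pi_a(\sw_0\otimes1)g\|\le Ce^{-cm}\|g\|\quad\text{whenever $|\sw_0|\le\kappa m$}.
\end{equation}
We have $\|g\|\ge1$ and
\[
g=Q^mg'+\sum_{j<m}c_jf_j,\qquad\text{where }0\le g'\le(m+1)g\text{ and }0\le c_j\le m .
\]

By \eqref{Eq:L}, $D$ is a finite linear combination of tensor products of two words, each containing at most one of the letters $T_i,T_i^\ast$. Let $\Lambda$ be the sum of the absolute values of its coefficients. Then
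\begin{equation}\label{Eq:random}
Q^j=(1+p\Lambda)^j\,\Eb[\pm\,\sw\otimes\sw'],
\end{equation}
where the random word $\sw$ is a product of $j$ independent identically distributed pieces. With probability $1/(1+p\Lambda)$, a piece is drawn from $T_1,T_2,T_1^\ast,T_2^\ast,1$ with weights proportional to $q,q,1,1,1$.

We first treat $Q^mg'$. Consider $\sw_0$ followed by the first $j$ pieces. Let $Y_j\in\Z_+^2$ be the coordinatewise maximum of the displacements of its prefixes, minus its own displacement. This word is ascending exactly when $Y_j=0$. For small $p$, each coordinate of the Markov chain $Y_j$ moves by at most $1$ and has uniformly negative drift when it is positive. Hence, for a small $\gamma>0$, the function $\mathcal V(Y):=e^{\gamma Y^{(1)}}+e^{\gamma Y^{(2)}}$ satisfies
\[
\Eb[\mathcal V(Y_{j+1})\mid Y_j]\le(1-c)\mathcal V(Y_j)
\]
outside a fixed finite set.

Say that a \emph{block} is completed when a visit of $Y$ to $0$ is followed by the three pieces $T_a,T_b,T_b$; after that, $Y=0$ again. From the finite set, a block is completed within a bounded time with probability bounded below. Together with the drift inequality, this shows that the time $\sigma$ needed to complete a block satisfies $\Eb e^{\gamma'\sigma}\le C\mathcal V(Y_0)$ for some $\gamma'>0$. By the strong Markov property, the probability that $k$ disjoint blocks are not completed by time $m$ is at most $C^ke^{\gamma|\sw_0|-\gamma'm}$. For small $\kappa$ and $k=\lceil\kappa m\rceil$, this is exponentially small in $m$.

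On the complementary event, $\sw_0\sw$ has a prefix as in Lemma \ref{Lem:word}, with $b$-displacement at most $2m$. Therefore
\[
\|T_b^{\ast6m}\Pi_a(\sw_0\otimes1)Q^m\|\le C(1+p\Lambda)^me^{-c_1m},
\]
where $c_1>0$ is uniform in small $p$.

We next treat $f_j$ for $j<m$. In \eqref{Eq:random}, the word $\sw_0\sw$ now has at most $2m$ letters with non-zero displacement. Thus $\sw_0\sw T_a^{2m+1}T_b^{2m}$ is ascending and has positive $a$-displacement. We can write $f_0=T_a^{2m+1}T_b^{2m}(T_b^2)^mf_0'$, where $f_0'$ is a translate of $f_0$. Lemma \ref{Lem:word} gives
\[
\|T_b^{\ast6m}\Pi_a(\sw_0\otimes1)f_j\|\le(q+1)(1+p\Lambda)^m\theta_1^m .
\]
For $p_0$ small enough, the last two bounds imply \eqref{Eq:decay}.
\end{proof}

\subsection{The resolvent}

Let $\e:=1-t$ and $R:=(1-tP)^{-1}=\sum_jt^jP^j$. This operator preserves positivity and commutes with every $\nabla_a$.

\begin{lemma}\label{Lem:res}
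We have $\|Rf_0\|\le C$ and $\|R^2f_0\|\le C\e^{-3/4}$. For $p\le p_0$ and admissible $g$,
\[
\|RDg\|\le C\|g\|,\qquad\|R^2Dg\|\le C\e^{-3/4}\|g\|+C\|Rg\|.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a spectral bound.}
By \eqref{Eq:commute}, the contractions $P_1,\dots,P_4$ doubly commute: each commutes with the others and with their adjoints. They therefore have a regular unitary dilation \cite[Chapter I, Section 9]{SF}. This means that there are commuting unitaries $U_1,\dots,U_4$ on a larger Hilbert space such that, for $n\in\Z^4$, the compression of $\prod_aU_a^{n_a}$ is $\prod_aP_a(n_a)$. Here $P_a(k):=P_a^k$ and $P_a(-k):=P_a^{\ast k}$ for $k\ge0$.

Let $\mathcal I\subset\{1,2,3,4\}$, and suppose that $f\in T_a^{N_a}\ker T_a^\ast$ for each $a\in\mathcal I$, with arbitrary $N_a\ge0$. We claim that for $F$ holomorphic near the closed polydisc,
\begin{equation}\label{Eq:spectral}
\|F(P_1,\dots,P_4)f\|^2\le C\|f\|^2\sup_{(\vartheta_a)_{a\notin\mathcal I}}\int_{[-\pi,\pi]^{\mathcal I}}|F(e^{i\vartheta_1},\dots,e^{i\vartheta_4})|^2\prod_{a\in\mathcal I}d\vartheta_a,
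\end{equation}
where $C$ depends only on $q$.

Indeed, the spaces $T_a^j\ker T_a^\ast$, $j\ge0$, are mutually orthogonal, and they are preserved by $P_b$ and $P_b^\ast$ for $b\ne a$. The operator $P_a$ acts on the index $j$ as a biased nearest neighbor walk, killed on leaving $\Z_+$. So the compression of $P_a(k)$ to $T_a^{N_a}\ker T_a^\ast$ is a scalar, namely a return probability $r_a(k)\le(2\sqrt q/(q+1))^{|k|}$. Consequently
\[
\Big\langle\prod_aU_a^{n_a}f,f\Big\rangle=\prod_{a\in\mathcal I}r_a(n_a)\cdot\Big\langle\prod_{a\notin\mathcal I}U_a^{n_a}f,f\Big\rangle .
\]
The spectral measure of $f$ is thus the product of a measure with bounded density in the variables in $\mathcal I$ and a measure of mass $\|f\|^2$ in the others. Since $\|F(P_1,\dots,P_4)f\|\le\|F(U_1,\dots,U_4)f\|$, this proves \eqref{Eq:spectral}. The same argument, with no killing, applies to $f=f_0$ and $\mathcal I=\{1,2,3,4\}$, because the translates of $f_0$ are orthonormal.

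\emph{Step 2: four integrals.}
By \eqref{Eq:L}, $P=\phi(P_1,\dots,P_4)$ with
\[
\phi(z):=\frac{1+(q+1)(z_1+z_2)}{2q+3}\cdot\frac{1+(q+1)(z_3+z_4)}{2q+3}.
\]
For $z_a=e^{i\vartheta_a}$ and $\vartheta\in[-\pi,\pi]^4$, we have $|\phi|\le1-c|\vartheta|^2$ and ${\rm Im}\,\phi=\frac{q+1}{2q+3}\sum_a\vartheta_a+O(|\vartheta|^2)$. Hence
\[
|1-t\phi|\ge c\big(\e+|\vartheta|^2+|\vartheta_1+\dots+\vartheta_4|\big).
\]
For $k=1,2$, integration in one variable gives
\[
\int|1-t\phi|^{-2k}\,d\vartheta_a\le C(\e+|\vartheta'|^2)^{1-2k},
\]
where $\vartheta'$ consists of the other three variables. Put $\lambda_1:=1$ and $\lambda_2:=\e^{-3/4}$. We deduce the following from \eqref{Eq:spectral}.
\begin{enumerate}
\item[(i)] If $\mathcal I=\{1,2,3,4\}$, then $\|R^kf\|\le C\lambda_k\|f\|$, since $\int_{[-\pi,\pi]^3}(\e+|\vartheta'|^2)^{1-2k}d\vartheta'\le C\lambda_k^2$. This includes the bounds for $f_0$.
\item[(ii)] If $\mathcal I=\{1,2\}$ and $a'\in\{3,4\}$, then $\|R^k\nabla_{a'}f\|\le C\lambda_k\|f\|$. Indeed, with $\varrho^2:=\vartheta_3^2+\vartheta_4^2$, the integral is at most $C\varrho^2(\e+\varrho^2)^{3/2-2k}\le C\lambda_k^2$. The two factors may be interchanged.
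\item[(iii)] Taking $\mathcal I=\{a\}$ gives $\|R\Pi_a\|\le C\e^{-1/2}$.
\item[(iv)] Taking $\mathcal I=\emptyset$ gives $\|R\nabla_a\nabla_{a'}\|\le C$.
\end{enumerate}

\emph{Step 3: the terms of $D$.}
By Lemma \ref{Lem:decomp}, $D$ is a finite sum of terms $G_aG_{a'}(A\otimes A')$. Here $\{a,b\}=\{1,2\}$, $\{a',b'\}=\{3,4\}$, and each $G$ is $\Pi$ or $\nabla$.

Consider a term $\Pi_a\nabla_{a'}(A\otimes A')$, and put $f:=\Pi_a(A\otimes A')g$. By Lemma \ref{Lem:decay}, $\|T_b^{\ast m}f\|\le Ce^{-cm}\|g\|$. Thus $f$ is the telescoping sum
\[
f=\sum_{m\ge0}T_b^m\Pi_bT_b^{\ast m}f .
\]
The $m$-th summand lies in $\ker T_a^\ast\cap T_b^m\ker T_b^\ast$ and has norm at most $Ce^{-cm}\|g\|$. By (ii), $\|R^k\nabla_{a'}f\|\le C\lambda_k\|g\|$. The terms with $\nabla_a\Pi_{a'}$ are symmetric.

For a term with $\Pi_a\Pi_{a'}$, decompose $f:=\Pi_a\Pi_{a'}(A\otimes A')g$ in this way in both factors. The summand with indices $m,m'$ has norm at most $Ce^{-c\max\{m,m'\}}\|g\|$. By (i), $\|R^kf\|\le C\lambda_k\|g\|$.

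For a term with $\nabla_a\nabla_{a'}$, the case $k=1$ follows from (iv). For $k=2$ it suffices, again by (iv), to prove
\begin{equation}\label{Eq:last}
\|R(A\otimes A')g\|\le C\|Rg\|+C\e^{-1/2}\|g\|.
\end{equation}
A product of the letters $T_i,T_i^\ast$ with positive $a$-displacement has its range in that of $T_a$, by \eqref{Eq:commute}. It is therefore annihilated by $\Pi_a$. Since $q>1$, it follows that $\|\Pi_aP^j\|\le Ce^{-cj}$ and $\|\Pi_aR\|\le C$. Moreover,
\[
[R,T_a^\ast]=tR[P,T_a^\ast]R=-\frac{tq}{2q+3}\,R\Pi_a(1\otimes\bar L)\Pi_aR .
\]
So $\|[R,T_a^\ast]\|\le C\e^{-1/2}$ by (iii), and likewise for $a'$.

By Lemma \ref{Lem:decomp}, $A\otimes A'$ is a sum of operators $T_a^{\ast i}T_{a'}^{\ast j}M_\psi$ with exponentially decaying coefficients and a fixed bounded $\psi$. As $g\ge0$, we have $|RM_\psi g|\le\|\psi\|_\infty Rg$ pointwise. Therefore
\[
\|RT_a^{\ast i}T_{a'}^{\ast j}M_\psi g\|\le C\|Rg\|+C(i+j)\e^{-1/2}\|g\|,
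\]
and summing gives \eqref{Eq:last}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:moment}]
Choose $0<p_1\le p_0$ with $Cp_1\le1/2$ for the constant $C$ of Lemma \ref{Lem:res}. Let $u:=\sum_{j\le2n}t^jf_j$ and $v:=\sum_{j\le2n}(j+1)t^jf_j$. Pointwise we have $u\le f_0+tQu$ and $v\le u+tQv$. Substituting $Q=P+pD$ and applying $R$ gives
\[
0\le u\le Rf_0+tpRDu,\qquad0\le Ru\le R^2f_0+tpR^2Du,\qquad0\le v\le Ru+tpRDv .
\]
All norms are finite. Taking norms and using Lemma \ref{Lem:res}, we obtain successively
\[
\|u\|\le2\|Rf_0\|\le C,\qquad\|Ru\|\le C\e^{-3/4},\qquad\|v\|\le2\|Ru\|\le C\e^{-3/4}.
\]
For $t=1-1/n$ we have $v\ge cn\sum_{j=n}^{2n}f_j$, and hence $\|\sum_{j=n}^{2n}f_j\|^2\le Cn^{-1/2}$.

On the other hand, $f_j=\sum_{x,y}\pi_j^\rho(x,y)(L_x\otimes L_y)f_0$. For $N,N'\in\Z_+^2$, keep only the term $x=\xi[N]$, $y=\xi'[N']$. Since $\beta(\xi[N],\xi)=N$, this gives
\[
f_j(\xi,N,\xi',N')\ge\frac{\pi_j^\rho(x,y)}{16\,\omega(x)\omega(y)} .
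\]
As $\nu\{\xi:\xi[\ell(x)]=x\}=\omega(x)$, we obtain \eqref{Eq:moment}.

For the last claim, drop the $\Z^2$-coordinates and take $f_0=1$ on $B\times B$. Then $f_j$ is the density of $\pi_j^\rho\ast(\nu\times\nu)$. The proofs of Lemma \ref{Lem:decay}, with $f_0'=1$, and of the bound $\|RDg\|\le C\|g\|$ are unchanged. Hence $\|u\|\le2\|Rf_0\|=2/\e$, and we let $n\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{Thm:1} and \ref{Thm:2}}\label{Sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
If the walk is not Liouville, then $H(w_n^\rho\mid w_n)/H_n\to h(\pi^\rho)/h(\mu)-1$. By Lemma \ref{Lem:gap} this limit is less than $1$ for small $\rho$. This direction is \cite[Theorem 1.2]{BB}.

Now let $h(\mu)=0$ and $0<\rho<1$. Assume first that $o\in S$, so that $\G_\mu=\G$. Let $y_i$ be a blank symbol if the $i$-th increment is redrawn, and let $y_i:=x_i$ otherwise. The perturbed path is a function of $y_{\le n}:=(y_1,\dots,y_n)$ and of independent randomness. So it suffices to prove
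\begin{equation}\label{Eq:erasure}
I(w_n;y_{\le n})=o(H_n).
\end{equation}

Put $\iota_i:=I(x_i;w_i\mid y_{<i})$. Revealing $x_1$ shows that $\iota_{i+1}\le\iota_i$. The chain rule, applied from right to left, gives
\[
H_n\ge H(w_n\mid y_{\le n})=\sum_{i=1}^nI(x_i;w_n\mid y_{\le n},x_{i+1},\dots,x_n)=\sum_{i=1}^nI(x_i;w_i\mid y_{\le i})=\rho\sum_{i=1}^n\iota_i .
\]
Hence $\iota_n\le H_n/(\rho n)\to0$. The chain rule from left to right gives
\[
I(w_n;y_{\le n})=\sum_{i=1}^nI(y_i;w_n\mid y_{<i})\le\sum_{i=1}^nI(x_i;w_n\mid y_{<i}).
\]

Fix $\e>0$, take $\eta$ and $k_0$ from Proposition \ref{Prop:info}, and choose $i_0$ with $\iota_{i_0}\le\e\eta$. Let $i\ge i_0$ and $k:=n-i\ge k_0$. Conditionally on $y_{<i}$, the variables $U:=w_{i-1}$, $x:=x_i$ and $W:=x_{i+1}\cdots x_n$ are independent, and the last two have laws $\mu$ and $\mu_k$. The conditional value of $I(x;Ux)$ has mean $\iota_i$, so it exceeds $\eta$ with probability at most $\e$. On that event we use $I(x;UxW)\le\Delta_k$, and otherwise the proposition. Thus
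\[
I(x_i;w_n\mid y_{<i})\le2\e\,d_{n-i}.
\]
Each of the remaining terms is at most $H_1$, and $\sum_{k<n}\Delta_k=H_n$. Therefore
\[
I(w_n;y_{\le n})\le2\e(H_n+2)+(i_0+k_0)H_1 .
\]
Since $H_n\to\infty$, this proves \eqref{Eq:erasure}.

In general, choose a large multiple $L$ of $r$ such that $S^L\supset S^r\cup\{o\}$. The support of $\mu_L$ contains $o$ and generates $\G_\mu$ as a semigroup, and $h(\mu_L)=0$. Cut the increments into groups of length $L$. Given that the product of a group is $z$, its $L$ perturbed increments have a law of the form
\[
\rho^L\mu^{\otimes L}+(1-\rho^L)\mathsf K(z,\cdot\,)
\]
for a Markov kernel $\mathsf K$. They can thus be generated from a copy of $z$ which is erased with probability $\rho^L$. By \eqref{Eq:erasure} for $\mu_L$ and $\rho^L$, the asserted bound holds when $L$ divides $n$. An incomplete last group adds at most $H_L$ to the information.

Finally, $H(w_n^\rho\mid w_n)=H_n-I(w_n;w_n^\rho)$, so the walk is entropy noise sensitive.
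\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:1}]
An $\ell^1$-noise sensitive walk is Liouville by Lemma \ref{Lem:gap}. It remains to exclude a surjection $\tau:\G_\mu\to\Z$, which we do as in \cite{BB}. With $L$ as above, $\tau(w_L)$ is not constant. Given the set $\mathcal I$ of retained indices, the covariance of $\tau(w_L)$ and $\tau(w_L^\rho)$ is the variance of $\Eb[\tau(w_L)\mid x_i,\ i\in\mathcal I]$. Averaging over $\mathcal I$ shows that the covariance is positive for $\rho<1$.

By the central limit theorem, the probability that $\tau(w_{Ln})$ and $\tau(w_{Ln}^\rho)$ both exceed their mean has a limit greater than $1/4$. For independent copies the limit is $1/4$. This contradicts $\ell^1$-noise sensitivity, and so Theorem \ref{Thm:1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
The group $\G$ is non-amenable, so (1) follows from Lemma \ref{Lem:gap}. For (2), let $\rho\ge\rho_1:=1-p_1$, and put
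\[
\alpha_j:=1-\|\pi_j^\rho-\mu_j\times\mu_j\|_\TV=\sum_{x,y}\min\{\pi_j^\rho(x,y),\mu_j(x)\mu_j(y)\}.
\]
Convolving the minima shows that $\alpha_{i+j}\ge\alpha_i\alpha_j$.

Fix $0<\eta<1/4$ and call $j$ \emph{bad} if $\alpha_j<\eta$. For a large bad $j$, let $E_j$ be the subset of $G_j\times G_j$ where $\pi_j^\rho>\mu_j\times\mu_j$. Then $(\mu_j\times\mu_j)(E_j)\le\eta$, and Lemma \ref{Lem:local} gives
\[
\pi_j^\rho(E_j)\ge\tfrac34-\eta\ge\tfrac12,\qquad(\omega\times\omega)(E_j)\le C\eta j^2 .
\]

Suppose that $n$ is large and that at least $n/4$ integers in $[n,2n]$ are bad. We have $\pi^\rho(o,o)\ge\mu(o)^2$. By \eqref{Eq:lazy1}, there is thus $\delta>0$, independent of $\rho$, such that $\|\pi_i^\rho-\pi_j^\rho\|_\TV\le1/4$ whenever $i,j\ge n$ and $|i-j|\le\delta\sqrt n$. Take a maximal $\delta\sqrt n$-separated set of bad integers in $[n,2n]$, and let $E$ be the union of the corresponding $E_j$. Then $(\omega\times\omega)(E)\le C\eta n^{5/2}$, and $\pi_j^\rho(E)\ge1/4$ for every bad $j\in[n,2n]$. The Cauchy--Schwarz inequality and \eqref{Eq:moment} yield
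\[
\frac n{16}\le\sum_{j=n}^{2n}\pi_j^\rho(E)\le\big(C\eta n^{5/2}\cdot Cn^{-1/2}\big)^{1/2}=C\sqrt\eta\,n .
\]
This is false for a small enough $\eta$, independent of $n$ and $\rho$. With this $\eta$, fewer than $n/4$ integers in $[n,2n]$ are bad for every large $n$.

Given a large $m$, put $n:=\lfloor m/3\rfloor$. For $j\in[n+2,2n]$, both $j$ and $m-j$ lie in $[n,2n]$, and for some such $j$ neither is bad. Thus $\alpha_m\ge\eta^2$, which is the bound on the total variation distance. Since $h(\pi^\rho)\le2h(\mu)$, Lemma \ref{Lem:gap} now forces $h(\pi^\rho)=2h(\mu)$.

Finally, $w_j$ converges almost surely to a point of $B$. The measure $w_j\nu$ is the product of the uniform measures seen from $w_jo_1$ and $w_jo_2$, so it converges weakly to the Dirac mass at that point. The same holds for $w_j^\rho$. Hence $\pi_j^\rho\ast(\nu\times\nu)$ converges weakly to $\nu_{\pi^\rho}$, and so do the averages in Theorem \ref{Thm:moment} as $t\to1$. Their densities are bounded in $L^2(\nu\times\nu)$, and therefore $\nu_{\pi^\rho}$ has an $L^2$-density.
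\end{proof}

\end{document}
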